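\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cn}{\mathbb{C}^n}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sm}{\setminus}
\newcommand{\what}{\widehat}

\begin{document}
\title[Closing Up a Polynomially Convex Arc]{An Elementary Way to Close Up\\ a Polynomially Convex Arc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Izzo and Stout that a polynomially convex arc in $\cn$, $n\geq 2$, lies in a polynomially convex simple closed curve. The proof rests on Runge's theorem and the spectral radius formula, and it uses no results on analytic structure in hulls.
\end{abstract}
\maketitle

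\section{The Results}

Our aim is an elementary proof of the following theorem of Alexander Izzo and Edgar Lee Stout \cite[Theorem~1.1]{IS}.

\begin{theorem}\label{main}
Let $\lambda$ be a polynomially convex arc in $\cn$, $n\geq 2$, and let $\Omega$ be a neighborhood of $\lambda$. There is a polynomially convex simple closed curve $\gamma$ with $\lambda\subset\gamma\subset\Omega$ for which $\gamma\sm\lambda$ is a $\cC^\infty$-smooth open arc. For every such curve, $\cP(\lambda)=\cC(\lambda)$ implies $\cP(\gamma)=\cC(\gamma)$.
\end{theorem}

Arcs and simple closed curves are homeomorphic images of $[0,1]$ and of the circle, with no regularity assumed. For a compact set $X$ in $\cn$, we write $\what X$ for the polynomial hull, $\cC(X)$ for the algebra of continuous complex functions, and $\cP(X)$ for the closure in $\cC(X)$ of the holomorphic polynomials. Neighborhoods are open, and \emph{smooth} means of class $\cC^\infty$.

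The proof in \cite{IS} depends on the deep theorem of Gabriel Stolzenberg \cite{Stol66} and Herbert Alexander \cite{Alex} on the hull of a polynomially convex set with curves of finite length attached. That theorem is first extended to locally rectifiable curves by means of the generalized argument principle, and then combined with Jensen measures. Izzo's generalization \cite{Izzo} of Theorem~\ref{main} relies on the same results. Once a smooth open arc closing up $\lambda$ has been found, one can also obtain polynomial convexity from the perturbation theorem for totally real manifolds of Arosio, Samuelsson Kalm, and Wold \cite[Theorem~1.1]{ASW}.

We use none of these results. We retain from \cite{IS} the idea of putting part, but not all, of the curve in a complex line. The difference is that we put the whole of the new arc, apart from tiny rounded corners, in lines parallel to the coordinate axes. A given point lies on only $n$ such lines, and on those lines Runge's theorem applies. (This does not recover the results of \cite{IS} on general locally rectifiable curves.)

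Call a complex line \emph{axial} if it is a translate of one of the $n$ coordinate axes of $\cn$, and call a real line segment axial if it lies in such a line. The first step is topological.

\begin{theorem}\label{polygon}
Let $\lambda$ be an arc in $\cn$, $n\geq 2$, with end points $a$ and $b$, and let $\Omega$ be a neighborhood of $\lambda$. There is a simple closed curve $\gamma_0$, contained in no complex line, such that $\lambda\subset\gamma_0\subset\Omega$ and such that $\gamma_0\sm\lambda$ consists of consecutive axial segments $[v_j,v_{j+1}]$, $j\in\Z$, where $v_j\to a$ as $j\to-\infty$ and $v_j\to b$ as $j\to\infty$.
\end{theorem}

Say that a countable family of compact sets, or of points, \emph{tends to} a compact set $Y$ if each neighborhood of $Y$ contains all but finitely many of its members. The union of $Y$ with such a family is compact. The next two results take care of the corners and of the edges, respectively.

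\begin{theorem}\label{corners}
Let $Y\subset\cn$ be compact and polynomially convex, and let $\{v_j\}$ be a family of distinct points of $\cn\sm Y$ that tends to $Y$. There are closed balls $B_j$ centered at the $v_j$ such that $Y\cup\bigcup_j\sigma_j$ is compact and polynomially convex for every choice of compact polynomially convex sets $\sigma_j\subset B_j$.
\end{theorem}

\begin{theorem}\label{edges}
Let $Y\subset\cn$ be compact and polynomially convex, and let $\{S_j\}$ be a family of compact sets, each lying in an axial line, that tends to $Y$. Set $X=Y\cup\bigcup_j S_j$. If $L\sm X$ is connected for every axial line $L$, then $X$ is polynomially convex.
\end{theorem}

The approximation statement is known; it follows from \cite[Corollary~1.6.8]{Stout}. We include a direct proof of the case we need.

\begin{theorem}\label{approx}
Let $Y\subset X$ be compact polynomially convex sets in $\cn$ such that $X\sm Y$ is a smooth open arc. If $\cP(Y)=\cC(Y)$, then $\cP(X)=\cC(X)$.
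\end{theorem}

Besides classical approximation theorems and basic Gelfand theory, we use two standard facts of topology. The first comes from dimension theory \cite[p.~48]{HW}, and the second is a case of Alexander duality.
\begin{enumerate}
\item[(A)] If $D$ is a nonempty connected open set in $\R^m$, $m\geq3$, and $\lambda$ is an arc, then $D\sm\lambda$ is nonempty and connected.
\item[(B)] A compact subset of $\C$ that is homeomorphic to a subset of $\R$ has connected complement.
\end{enumerate}

Section~2 contains the proof of Theorem~\ref{polygon}, and Section~3 the proofs of Theorems~\ref{corners}--\ref{approx}. The main theorem follows from them at once.

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\gamma_0$ from Theorem~\ref{polygon}, and take balls $B_j$ about its vertices $v_j$ from Theorem~\ref{corners}, applied to $\lambda$. Shrink the balls so that they are pairwise disjoint, lie in $\Omega\sm\lambda$, and each meet $\gamma_0$ in just two radii. The two radii in $B_j$ lie in a real $2$-plane. Replace their union by a smooth arc $\sigma_j\subset B_j$ in that plane that has the same end points and agrees with the radii near those points. This yields a simple closed curve $\gamma$ with $\lambda\subset\gamma\subset\Omega$ and with $\gamma\sm\lambda$ smooth. We have
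$$\gamma=Y\cup\bigcup_j S_j,\qquad Y=\lambda\cup\bigcup_j\sigma_j,$$
where $S_j$ is the nondegenerate closed segment that remains of $[v_j,v_{j+1}]$.

Each $\sigma_j$ is polynomially convex. Indeed, if its plane is a complex line, this follows from (B) and Runge's theorem. Otherwise a complex affine change of coordinates carries the plane into $\R^n$, and it follows from the Weierstrass approximation theorem. Hence $Y$ is polynomially convex by the choice of the balls.

A complex line containing $\gamma$ would contain each $[v_j,v_{j+1}]$ and hence $\gamma_0$, so there is no such line. Thus for each complex line $L$, the set $\gamma\cap L$ is a proper compact subset of $\gamma$, and $L\sm\gamma$ is connected by (B). The segments $S_j$ are axial and tend to $Y$, so Theorem~\ref{edges} shows that $\gamma$ is polynomially convex. The last assertion is a case of Theorem~\ref{approx}.
\end{proof}

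\section{Proof of the Topological Theorem~\ref{polygon}}

As in \cite[Section~2]{IS}, we apply (A) in balls that shrink to the end points. We may take $\Omega$ to be connected. Fix $r>0$ such that $\Omega$ contains the open balls of radius $r$ about $a$ and $b$. Put $D_0=\Omega$, and for $k\geq1$ let $D_{-k}$ and $D_k$ be the open balls of radius $r/k$ about $a$ and $b$, respectively. For each $k\in\Z$ choose a point $x_k$ in $(D_k\cap D_{k+1})\sm\lambda$.

Any two points of a polydisc can be joined in it by a finite chain of axial segments, so the same holds in every connected open set. By (A) we can therefore join $x_{k-1}$ to $x_k$ by such a chain in $D_k\sm\lambda$. Let $G$ be the union of these chains. A compact set that omits $a$ and $b$ meets only finitely many of the segments, so after subdivision $G$ is a locally finite graph with axial edges.

The set $G\cup\{a,b\}$ is the image of a path from $a$ to $b$, and so it contains an arc $\Gamma$ from $a$ to $b$. Since $a$ and $b$ are not in $G$, the interior of $\Gamma$ runs through a two-way infinite sequence of edges $[v_j,v_{j+1}]$ of $G$. Set $\gamma_0=\lambda\cup\Gamma$.

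If $\gamma_0$ happens to lie in a complex line $L$, choose a short nonzero vector $w$ along a coordinate axis not parallel to $L$, and replace $[v_0,v_1]$ by the three axial segments that join $v_0$, $v_0+w$, $v_1+w$, $v_1$ in turn. These lie in $\Omega$ and meet $L$ only at $v_0$ and $v_1$, so the resulting curve is as required.\qed

\section{Proofs of the Polynomial Convexity Results}

We begin with three simple lemmas. In the first, a vanishing factor does the job that a Jensen measure does in \cite{IS}.

\begin{lemma}\label{vanish}
Let $Y\subset\cn$ be compact and polynomially convex, and let $\{S_j\}$ be a family of compact sets that tends to $Y$. If $S_j\subset L_j$, where each $L_j$ is a point or a complex line, then the hull of $Y\cup\bigcup_jS_j$ is contained in $Y\cup\bigcup_jL_j$.
\end{lemma}

\begin{proof}
Let $p\notin Y\cup\bigcup_jL_j$, and choose a polynomial $Q$ with $Q(p)=1$ and $|Q|<1/2$ on $Y$. Then $|Q|<1/2$ on all of the $S_j$ but finitely many, say $S_1,\dots,S_m$. Choose complex affine functions $\ell_j$ with $\ell_j(p)=1$ and $\ell_j=0$ on $L_j$. For large $N$ the polynomial $Q^N\ell_1\cdots\ell_m$ equals $1$ at $p$ and has modulus less than $1$ on $Y\cup\bigcup_jS_j$.
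\end{proof}

The second is the simplest case of Eva Kallin's separation lemma \cite{Kallin}.

\begin{lemma}\label{kallin}
If $E,F\subset\cn$ are compact and some polynomial $Q$ satisfies $\Re Q>0$ on $E$ and $\Re Q<0$ on $F$, then $\what{E\cup F}=\what E\cup\what F$.
\end{lemma}

\begin{proof}
Let $p\notin\what E\cup\what F$. By symmetry we may assume that $\Re Q(p)\geq0$. Choose a polynomial $f$ with $f(p)=1$ and $|f|<1/2$ on $E$. The sets $Q(E\cup\{p\})$ and $Q(F)$ lie in disjoint closed rectangles, so Runge's theorem gives polynomials $r_m$ that converge uniformly to $1$ on the first set and to $0$ on the second. For large $m$, the modulus of $f\cdot(r_m\circ Q)$ at $p$ exceeds its maximum on $E\cup F$.
\end{proof}

The third is a form of the known principle that a polynomially convex set stays polynomially convex when its intersection with a subvariety is enlarged to a holomorphically convex compact subset of that subvariety; see \cite[Section~2]{Forst}.

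\begin{lemma}\label{radius}
Let $K\subset\cn$ be compact and polynomially convex, let $V$ be the common zero set of a family of polynomials, and let $f$ be a polynomial with $|f|<1$ on $K\cap V$. There are an integer $N\geq1$ and a polynomial $q$ vanishing on $V$ such that $|f^N+q|<1$ on $K$.
\end{lemma}

\begin{proof}
The closure $I$ in $\cP(K)$ of the polynomials that vanish on $V$ is an ideal. The characters of $\cP(K)$ are the evaluations at points of $K$, so the characters of $\cP(K)/I$ are the evaluations at points of $K\cap V$. By the spectral radius formula, $f^N+I$ has quotient norm less than $1$ for some $N$. (This is trivial if $I=\cP(K)$.) The lemma follows from the definition of the quotient norm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{corners}]
Number the points $v_1,v_2,\dots$. By Lemma~\ref{vanish}, the set $Y\cup\{v_j:j>k\}$ is polynomially convex. It omits $v_k$, so there is a polynomial $Q_k$ whose real part is negative on this set and positive at $v_k$. Choose $B_j$ of radius less than $1/j$ and so small that on it $\Re Q_j>0$ and $\Re Q_k<0$ for each of the finitely many $k<j$.

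Given the sets $\sigma_j\subset B_j$, put $X_k=Y\cup\bigcup_{j\geq k}\sigma_j$. This set is compact, because the $\sigma_j$ tend to $Y$. Lemma~\ref{kallin}, applied with $Q_k$, gives $\what X_k=\sigma_k\cup\what X_{k+1}$. Hence $\what X_1\subset X_1\cup\what X_k$ for every $k$. If $p\notin X_1$, choose a polynomial $Q$ with $Q(p)=1$ and $|Q|<1$ on $Y$. For large $k$ we have $|Q|<1$ on $X_k$. Thus $p\notin\what X_k$, and so $p\notin\what X_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{edges}]
We must show that a given point outside $X$ is outside $\what X$. After a translation, the point is the origin. Let $V$ be the union of the coordinate axes $A_1,\dots,A_n$, and let $L_j$ be an axial line containing $S_j$. Let $K$ be the hull of the union of $Y$ and those $S_j$ for which $0\notin L_j$. The remaining $S_j$ lie in $V$, so
$$X\subset K\cup(X\cap V).$$
By Lemma~\ref{vanish},
$$K\subset Y\cup\bigcup_{0\notin L_j}L_j.$$
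Each line in this union misses the origin and therefore meets $A_i$ in at most one point. Consequently the compact set $E_i=(K\cup X)\cap A_i$ omits the origin and is the union of $X\cap A_i$ and a countable set. Removing a countable set from the plane domain $A_i\sm X$ leaves it connected, so $A_i\sm E_i$ is connected. By Runge's theorem there is a polynomial $f_i(z_i)$ with $f_i(0)=1$ and $|f_i|<1$ on $E_i$.

The product $f(z)=f_1(z_1)\cdots f_n(z_n)$ agrees with $f_i$ on $A_i$. Hence $f(0)=1$, and $|f|<1$ on $(K\cup X)\cap V$. Take $N$ and $q$ from Lemma~\ref{radius}. The polynomial $f^N+q$ has modulus less than $1$ on $K$. Since it agrees with $f^N$ on $V$, it also has modulus less than $1$ on $X\cap V$, and it equals $1$ at the origin. Thus $0\notin\what X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{approx}]
We follow the usual proof of the Hartogs--Rosenthal theorem. Let $\mu$ be a measure on $X$ that annihilates $\cP(X)$. Let $Q$ be a polynomial, and let $\varphi$ be a smooth real function on $\C$ with compact support disjoint from $Q(Y)$. The set $Q(X\sm Y)$ has area zero, so for almost every $\zeta$ in the support of $\varphi$, the polynomial $Q-\zeta$ has no zero on $X$. It is then invertible in $\cP(X)$, because $X$ is polynomially convex. The Cauchy--Green formula and Fubini's theorem give
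$$\int_X\varphi\circ Q\,d\mu=\frac1\pi\int_{\C}\frac{\partial\varphi}{\partial\bar\zeta}(\zeta)\left(\int_X\frac{d\mu(z)}{Q(z)-\zeta}\right)dA(\zeta)=0,$$
where $dA$ denotes area measure. As $\mu$ was arbitrary, $\varphi\circ Q$ belongs to $\cP(X)$.

If $x$ and $y$ are distinct points of $X\sm Y$, then $Y\cup\{y\}$ is polynomially convex by Lemma~\ref{vanish}, so we can choose $Q$ and $\varphi$ such that $\varphi\circ Q$ is $1$ at $x$ and $0$ at $y$. The functions $\varphi\circ Q$ are real and vanish on $Y$. By the Stone--Weierstrass theorem, $\cP(X)$ therefore contains every continuous function on $X$ that vanishes on $Y$. Hence each annihilating measure $\mu$ is concentrated on $Y$, and $\cP(Y)=\cC(Y)$ forces $\mu=0$.
\end{proof}

\end{document}
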